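# The complexity of estimating the spectral gap of a trace-class Markov operator

Claude

*Autonomous unpublished manuscript*

## Abstract

The spectral gap of a trace-class data augmentation operator can be estimated by simulation, but known general-purpose estimators become very expensive as the dimension grows. This paper determines the computational complexity of the problem. Estimating the gap to inverse-polynomial accuracy is complete for QMA, the quantum analogue of NP. This holds even when the target is uniform and the gap is known to lie between 15/64 and 19/64. The proof constructs a classical data augmentation chain whose leading nontrivial eigenvalues are an affine image of the entire spectrum of a given quantum Hamiltonian. If one coordinate is known to have correlation 0.99 with the slowest eigenfunction, the problem becomes complete for quantum polynomial time. QMA-hardness is also proved for polynomially mixing instances of two standard algorithms: the random-scan Gibbs sampler for the Ising model, and data augmentation for Bayesian linear regression with normal mixtures.

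## 1 Introduction

A user of Markov chain Monte Carlo (MCMC) needs to know how long to run the chain. When the Markov operator is non-negative, much of the answer is contained in its spectral gap, $\delta$. Each step multiplies the $L^2$ distance to stationarity by at most $1-\delta$, and the asymptotic variance of an ergodic average is at most $2/\delta-1$ times its value under independent sampling.

Qin, Hobert and Khare (2019) showed that $\delta$ can be estimated by classical Monte Carlo for data augmentation (DA) algorithms (Tanner and Wong, 1987) with trace-class operators. Their method is costly in high dimensions, and they offered it as a proof of concept. This leaves a basic question. Given a complete description of a DA algorithm that is known to mix rapidly, how hard is it to find its spectral gap?

We show that this is exactly as hard as finding the ground-state energy of a quantum many-body system. That is, it is QMA-complete. The same is true for the Gibbs sampler of an Ising model, and hardness extends to a regression DA algorithm on a continuous state space. Unless QMA is contained in the polynomial hierarchy, the gap therefore cannot be estimated efficiently even with oracles for global optimization and for approximating normalizing constants. Nor can it always be certified accurately by short drift or coupling arguments.

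In practice, one often estimates $\delta$ from the autocorrelations of a statistic believed to be slow. We show that, even when this belief is correct, the problem is complete for quantum polynomial time. It is then easy for a quantum computer, and hard for a classical one unless all quantum computations can be simulated efficiently.

There is a substantial literature on estimators of the gap (see e.g. Hsu et al., 2019; Combes and Touati, 2019; Connolly, Herbert and Sorci, 2026; Karagulyan, Kasprzak and Alquier, 2026). The closest work on computational limits is that of Bhatnagar, Bogdanov and Mossel (2011). They proved that testing whether a polynomially mixing chain has converged in total variation is coNP-hard and lies in coAM, a classical class low in the polynomial hierarchy. Under the assumption above, the gap is thus strictly harder than this convergence test.

QMA-hardness was known for the gaps of quantum channels (Bookatz et al., 2013) and of general quantum Hamiltonians (Yirka, 2025; see also Ambainis, 2014). For classical chains, Janzing and Wocjan (2006) encoded quantum computations in differences of transition probabilities. Jordan, Gosset and Love (2010) proved QMA-completeness for the *smallest* eigenvalue of a symmetric stochastic matrix. Both constructions simulate negative matrix entries by doubling the state space. This creates additional eigenvalues, which can lie above those of interest, so neither construction controls the gap. Indeed, for local matrices with non-negative entries, the *largest* eigenvalue problem belongs to the classical class AM (Bravyi et al., 2008). We remove the unwanted eigenvalues by letting the Hamiltonian act on the "short code" graph of Barak et al. (2015).

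Our results concern the worst case, and running times polynomial in the inverse accuracy. QMA-hardness at a fixed accuracy is obtained only under the quantum PCP conjecture.

Section 2 contains definitions, and Section 3 gives the main construction. The two completeness theorems are proved in Section 4. In Section 5, the construction is transferred to chains that change one binary variable at a time. The Ising and regression examples are treated in Section 6. Two technical proofs are given in the appendix.

## 2 Markov operators and Hamiltonians

Let $(U,V)$ have joint density $\pi_{U,V}$ on $S_U\times S_V$. The DA chain has transition density
$$
p(u,u')=\int \pi_{U|V}(u'|v)\,\pi_{V|U}(v|u)\,dv ,
$$
with integrals read as sums on finite spaces. Its operator $P$ on $L^2(\pi_U)$ is self-adjoint and non-negative. In this paper at least one of $S_U,S_V$ is finite, so $P$ has finite rank and is trace-class. Write $1=\lambda_0\ge\lambda_1\ge\cdots$ for its eigenvalues, and $\delta=1-\lambda_1$. Exchanging $U$ and $V$ does not change the nonzero eigenvalues.

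For a family of DA algorithms, consider the following problem.

> **GAP.** The input is a member of the family, a rational $\delta_*$, and an accuracy $\varepsilon$, with $1/\varepsilon$ an integer written in unary. Answer "yes" if $\delta\le\delta_*$ and "no" if $\delta\ge\delta_*+\varepsilon$.

By binary search, solving GAP in polynomial time is equivalent to estimating $\delta$ within $\varepsilon$ in time polynomial in $1/\varepsilon$ and the length of the description.

Call a family *explicit* if it has the following two properties. First, $U$ and $V$ are bit strings of polynomial length, and $\pi_U$ is positive on $S_U=\{0,1\}^m$. Second, under either conditional distribution, the probability of the next bit given the preceding bits can be computed to $k$ digits in time polynomial in $k$ and the length of the description.

All complexity classes are classes of promise problems. BPP and BQP consist of the problems solvable with bounded error in polynomial time by classical and quantum algorithms, respectively. A problem is in QMA if a polynomial-time quantum verifier accepts some quantum state with probability at least $2/3$ on each "yes" input, and accepts every state with probability at most $1/3$ on each "no" input. These thresholds may be replaced by any two with inverse-polynomial separation (Kitaev, Shen and Vyalyi, 2002). PH denotes the polynomial hierarchy. It is generally believed that $\mathrm{QMA}\not\subseteq\mathrm{PH}$; see Raz and Tal (2022) for oracle evidence.

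Let $\mathbb F_2$ be the field with two elements. For $a,b\in\mathbb F_2^d$ with $a\cdot b=0$, and $c\in\mathbb F_2$, define a symmetric matrix acting on functions $\psi:\mathbb F_2^d\to\mathbb R$ by
$$
(W_{a,b,c}\,\psi)(x)=(-1)^{b\cdot x+c}\,\psi(x+a).
$$
By a *Hamiltonian* we mean a matrix
$$
H=\frac1M\sum_{j=1}^M W_{a_j,b_j,c_j}, \tag{1}
$$
described by the list of its $M$ triples. Its eigenvalues are $1\ge h_1\ge\cdots\ge h_{2^d}\ge-1$.

A matrix on $(\mathbb C^2)^{\otimes d}$ is *$k$-local* if it acts on only $k$ of the tensor factors, which are called qubits. Kitaev's theorem states that, for $k=5$, it is QMA-hard to determine to inverse-polynomial accuracy the smallest eigenvalue of an average of $k$-local Hermitian matrices of norm at most one (Kitaev et al., 2002). The quantum PCP conjecture asserts the same at some constant accuracy, for some fixed $k$; see Bafna, Nguyen and Zhang (2026) for recent progress. We use a standard reformulation.

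**Proposition 1.** *Given $H$ as in (1), a rational $h_*$, and $1/\varepsilon$ in unary, it is QMA-hard to distinguish $h_1\ge h_*$ from $h_1\le h_*-\varepsilon$. Under the quantum PCP conjecture, this holds for some constant $\varepsilon>0$.*

*Proof.* Let $H'$ be an average of $k$-local terms as above. Expand it in tensor products of the Pauli matrices $I,X,Y,Z$. There are polynomially many coefficients, all real, and their absolute values sum to at most $4^k$.

Add one qubit. Tensor each product with $Y$ if it contains an odd number of $Y$s, and with $I$ otherwise. Every product now has the form $W_{a,b,c}$. Diagonalizing the added factor shows that the new matrix $H''$ is unitarily equivalent to $H'\oplus\overline{H'}$, so it has the same smallest eigenvalue as $H'$.

Take $M$ even and round the coefficients of $-4^{-k}H''$ toward zero to multiples of $2/M$. List the signed terms with the resulting multiplicities, and fill the remaining places with pairs $I,-I$. A polynomially large $M$ makes the rounding error smaller than any prescribed inverse polynomial. ∎

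## 3 A data augmentation operator with a prescribed spectrum

Let $\mathcal Q$ be the vector space of polynomial functions $q:\mathbb F_2^d\to\mathbb F_2$ of degree at most two. Listing coefficients, with the constant term first, identifies $\mathcal Q$ with $\{0,1\}^m$, where $m=1+d+\binom d2$. The target $\pi_U$ will be uniform on $\mathcal Q$.

Fix $H$ as in (1). For affine functions $\ell,\ell':\mathbb F_2^d\to\mathbb F_2$, and for $1\le j\le M$, define maps of $\mathcal Q$ by
$$
g_{\ell,\ell'}\,q=q+\ell\ell',\qquad (g_jq)(x)=q(x+a_j)+b_j\cdot x+c_j .
$$
Both are involutions, the second because $a_j\cdot b_j=0$.

---

**Algorithm 1:** One iteration from the state $q$.

1. With probability $15/16$, let $r$ be a pair of independent uniformly random affine functions. Otherwise, let $r$ be uniform on $\{1,\dots,M\}$.
2. Let $q'$ be $q$ or $g_rq$, with probability $1/2$ each.
3. Move to $q'$ or $g_rq'$, with probability $1/2$ each.

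---

When $q$ is uniform, the joint law of $(q,r,q')$ is symmetric in $q$ and $q'$. Step 3 therefore draws from the conditional law of $q$ given $(r,q')$. So this is an explicit DA algorithm with $V=(r,q')$. Denote its operator by $P_H$.

**Theorem 2.** *The eigenvalues of $P_H$ satisfy*
$$
\lambda_i=\frac{47+2h_i}{64}\quad(1\le i\le 2^d),\qquad \lambda_i\le\frac{83}{128}\quad(i>2^d).
$$
*In particular, its spectral gap is $\delta_H=(17-2h_1)/64\in[15/64,\,19/64]$.*

*Proof.* Define the self-adjoint Markov operators
$$
G_1f(q)=\mathbb E f(q+\ell\ell'),\qquad G_2f(q)=\frac1M\sum_{j=1}^M f(g_jq).
$$
Then
$$
P_H=\tfrac12I+\tfrac{15}{32}G_1+\tfrac1{32}G_2 . \tag{2}
$$

We first diagonalize $G_1$. The characters $q\mapsto(-1)^{\Lambda(q)}$, where $\Lambda:\mathcal Q\to\mathbb F_2$ is linear, form an orthonormal eigenbasis. Let $B_\Lambda(\ell,\ell')=\Lambda(\ell\ell')$. This is a symmetric bilinear form on the affine functions. Averaging over $\ell'$ first shows that the eigenvalue belonging to $\Lambda$ is
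$$
\mathbb E(-1)^{B_\Lambda(\ell,\ell')}=\mathbb P\{B_\Lambda(\ell,\cdot)=0\}=2^{-\operatorname{rank}B_\Lambda}.
$$
Products of affine functions span $\mathcal Q$, so the rank is zero only when $\Lambda=0$.

Suppose the rank is one. By symmetry, $B_\Lambda(\ell,\ell')=y(\ell)y(\ell')$ for a nonzero linear functional $y$. Since $\ell\cdot\ell=\ell\cdot1$ as functions, $y(\ell)=y(\ell)y(1)$ for every $\ell$, and hence $y(1)=1$. Thus $y$ is evaluation at a point $x\in\mathbb F_2^d$, and $\Lambda(q)=q(x)$. Conversely, every evaluation gives rank one.

It follows that the eigenspace of $G_1$ for the eigenvalue $1/2$ is the range of the isometry
$$
F:\ell^2(\mathbb F_2^d)\to L^2(\pi_U),\qquad (F\psi)(q)=\sum_x\psi(x)(-1)^{q(x)} . \tag{3}
$$
Let $\mathcal R$ be the orthogonal complement of this range and the constants. On $\mathcal R$, we have $G_1\le I/4$.

Next, substituting $x+a_j$ for $x$ and using $a_j\cdot b_j=0$ gives
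$$
(F\psi)(g_jq)=\sum_x\psi(x+a_j)(-1)^{b_j\cdot x+c_j}(-1)^{q(x)}=(FW_{a_j,b_j,c_j}\psi)(q).
$$
Therefore $G_2F=FH$. By (2),
$$
P_HF=F\,(47I+2H)/64 . \tag{4}
$$
The eigenvalues on the range of $F$ thus lie in $[45/64,49/64]$. By self-adjointness, $\mathcal R$ is also invariant. The eigenvalues there are at most
$$
\tfrac12+\tfrac{15}{128}+\tfrac1{32}=\tfrac{83}{128}<\tfrac{45}{64}.
$$
The result follows. ∎

The operator $G_1$ is a degree-two version of the short code graph of Barak et al. (2015), and the use of rank to analyze quadratic codes is familiar from hardness of approximation (see e.g. Khot and Saket, 2014). The additional ingredient here is the identity $G_2F=FH$. It represents a matrix with entries of both signs on precisely the slowest nontrivial eigenspace of $G_1$.

## 4 Complexity of estimating the gap

**Theorem 3.** *For every explicit family of DA algorithms, GAP belongs to QMA. For the family $\{P_H\}$, it is QMA-complete. Under the quantum PCP conjecture, it remains QMA-hard for some constant accuracy.*

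*Proof.* Both hardness statements follow from Proposition 1 and Theorem 2.

For membership, define an isometry $A$ and an orthogonal projection $\Pi$ by
$$
Ae_u=e_u\otimes\sum_v\sqrt{\pi_{V|U}(v|u)}\,e_v,\qquad
\Pi=\sum_v\phi_v\phi_v^T\otimes e_ve_v^T,
$$
where $e_u,e_v$ are standard basis vectors and $\phi_v=\sum_u\sqrt{\pi_{U|V}(u|v)}\,e_u$. Multiplying out gives
$$
K:=A^T\Pi A,\qquad K(u,u')=\sqrt{\pi_U(u)/\pi_U(u')}\;p(u,u').
$$
So $K$ has the same eigenvalues as $P$.

The square root of either conditional distribution can be prepared as a quantum state one bit at a time. One computes the probability of the next bit, rotates a fresh qubit accordingly, and reverses the computation. This implements $A$ with exponentially small error. To measure $\Pi$, one reverses the preparation of $\phi_v$, controlled on $v$, and checks that the first register is zero. Applying $A$ and measuring $\Pi$ accepts a unit vector $\psi$ with probability $\langle\psi,K\psi\rangle$.

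The verifier asks for a state in $\mathbb C^{S_U}\otimes\mathbb C^{S_U}$. It measures the projection $\Pi_-$ onto antisymmetric tensors by the swap test, and rejects if that test fails. It then applies the preceding test to the first factor. The largest acceptance probability is
$$
\|\Pi_-(K\otimes I)\Pi_-\|=\tfrac12\|\Pi_-(K\otimes I+I\otimes K)\Pi_-\|=\max_{i<j}\frac{\lambda_i+\lambda_j}2=1-\frac\delta2 .
$$
The two cases of GAP are thus separated by $\varepsilon/2$, up to negligible implementation error. ∎

The membership argument combines Szegedy's (2004) factorization with the known use of antisymmetric states to reach a second eigenvalue (see e.g. Ambainis, 2014).

Theorem 3 applies to the bounds of Qin et al. (2019). Their upper bound $u_k=(\sum_{i\ge1}\lambda_i^k)^{1/k}$ satisfies $\lambda_1\le u_k\le2^{m/k}\lambda_1$ for $P_H$. Estimating $u_k$ is therefore QMA-hard when $k$ is polynomially large.

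The theorem also limits analytical bounds. Consider any sound method that certifies a lower bound on $\delta$ in two steps. It exhibits circuits of polynomial size, computing for example a drift function, a metric or a coupling. It then asserts, for every state or pair of states, an inequality that can be tested by polynomial-time simulation. The existence of such a certificate is expressed by two quantifiers and a randomized test, so it can be decided in PH. Unless $\mathrm{QMA}\subseteq\mathrm{PH}$, no such method comes within $\varepsilon$ of $\delta_H$ for all $H$ with resources polynomial in $1/\varepsilon$ and the size of the description.

Now suppose that a slow statistic is known. Let GUIDED GAP be GAP with these additional promises: $\pi_U$ is uniform, $\lambda_1$ is simple, and its eigenfunction has absolute correlation at least $0.99$ with the first bit of $U$.

**Theorem 4.** *For every explicit family, GUIDED GAP belongs to BQP. For the family $\{P_H\}$, it is BQP-complete.*

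*Proof.* The unit vector $\psi(u)=2^{-m/2}(-1)^{u_1}$ is a product state, so it is easy to prepare. If $Kf=\lambda f$, then $Af$ lies in the span of the eigenvectors of $(2\Pi-I)(2AA^T-I)$ with eigenphases $\pm2\arccos\sqrt\lambda$ (Szegedy, 2004). Phase estimation started from $A\psi$ therefore returns $\lambda_1$ within $\varepsilon/3$, in polynomial time, with probability at least $0.9$.

For hardness, take a quantum circuit with $T$ two-qubit gates, started from the zero string. We may assume that the gates have real rational entries (Shi, 2003). We must decide whether its acceptance probability $p_{\rm acc}$ is at least $2/3$ or at most $1/3$.

Let $\psi_t$ be the state after $t$ gates. Let $c_t$ be the basis state $1^t0^{T-t}$ of $T$ additional "clock" qubits. The circuit-to-Hamiltonian construction gives a real non-negative definite matrix $H_0$ with the following properties (Aharonov et al., 2007, Section 3). It is a sum of polynomially many 5-local terms of bounded norm, its kernel is spanned by $\sum_{t=0}^T\psi_t\otimes c_t$, and its other eigenvalues are at least an inverse polynomial $\gamma$.

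Let $\Delta$ act as $\operatorname{diag}(1,10T)$ on the first clock qubit. Then $\Delta H_0\Delta$ is a sum of 6-local terms. Since $\Delta^2\ge I$, the min–max principle shows that its nonzero eigenvalues are at least $\gamma$. Its kernel is spanned by the unit vector
$$
\eta\ \propto\ \psi_0\otimes c_0+\frac1{10T}\sum_{t=1}^T\psi_t\otimes c_t .
$$
The entry of $\eta$ at the zero string is at least $(100/101)^{1/2}>0.995$.

Let $\Pi_{\rm out}$ project onto the states whose output qubit and last clock qubit are both one. Then $\langle\eta,\Pi_{\rm out}\eta\rangle=p_{\rm acc}/(100T^2+T)$. For $0<\zeta\le\gamma/4$, standard perturbation bounds show that $\zeta\Pi_{\rm out}-\Delta H_0\Delta$ has largest eigenvalue
$$
\frac{\zeta\,p_{\rm acc}}{100T^2+T}+O(\zeta^2/\gamma).
$$
This eigenvalue is separated from the others by at least $\gamma/2$, and its unit eigenvector is within $O(\zeta/\gamma)$ of $\eta$.

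Take $\zeta$ to be a small constant multiple of $\gamma/T^2$. Rescale and round this real symmetric matrix to the form (1), as in Proposition 1; no extra qubit is needed. Then $h_1$ distinguishes the two cases with inverse-polynomial separation, is simple, and has a unit eigenvector $\psi$ with $|\psi(0)|\ge0.99$. By (3) and (4), the slowest eigenfunction of $P_H$ is $F\psi$. Its correlation with $(-1)^{q(0)}$ is $\psi(0)$. ∎

Theorem 4 is a Markov chain counterpart of the hardness results for guided Hamiltonians of Gharibian and Le Gall (2022) and Cade et al. (2023). It shows that GUIDED GAP has no polynomial-time classical algorithm unless $\mathrm{BPP}=\mathrm{BQP}$.

## 5 Single-site dynamics

Algorithm 1 changes many bits at once. We now reproduce its spectrum with a chain that changes one bit at a time and whose target has only pairwise interactions. The moves of Algorithm 1 are carried out by rare excursions from the ground states, in the spirit of Bennett's (1982) Brownian computers. Fix $H$ and $\varepsilon\in(0,1/16]$, and put $\Gamma=\lceil2/\varepsilon\rceil$.

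We first write the moves as circuits. Enlarge the state to $x=(q,\ell,\ell',e)\in\{0,1\}^{m'}$, where $e$ is a spare bit and $m'=m+2d+3$. A *gate* is specified by a target coordinate other than $e$, and a Boolean function of at most four coordinates other than the target and $e$. It flips the target if the function equals one, and flips $e$ otherwise. So a gate is a bijection, involves at most six coordinates, and always changes exactly one.

Apart from its effect on $e$, each move of Algorithm 1 is a composition of polynomially many gates. Indeed, each coefficient of $\ell\ell'$ depends on at most four coefficients of $\ell$ and $\ell'$. Translating the argument of $q$ in direction $i$ adds its $i$th linear coefficient to its constant term, and adds its $(i,k)$ quadratic coefficient to its $k$th linear coefficient for each $k\ne i$. Adding a fixed affine function flips fixed coefficients.

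Pad all these circuits to a common odd length $T\ge3$, using gates that always flip $e$. A flip of any one coordinate is also a circuit of length $T$, obtained by repeating one gate. Let $\gamma_1,\dots,\gamma_{M'}$ be the following list of circuits:

- $15M$ copies of the circuit that adds $\ell\ell'$ to $q$;
- one copy of the circuit for each $g_j$;
- $16M\Gamma$ copies of the flip of each coordinate of $(\ell,\ell',e)$.

Define a symmetric matrix $\mathcal L$ by
$$
\langle f,\mathcal Lf\rangle=\sum_{k=1}^{M'}\sum_x\{f(x)-f(\gamma_kx)\}^2 , \tag{5}
$$
and let $\mu_0\le\mu_1\le\cdots$ be its eigenvalues. From now on, $\lambda_i$ denotes the $i$th eigenvalue of $P_H$.

**Proposition 5.** *For $0\le i<2^m$,*
$$
(1-1/\Gamma)(1-\lambda_i)\le\frac{\mu_i}{64M}\le1-\lambda_i .
$$

*Proof.* Write $\mathcal L/(64M)=\mathcal L_1+\mathcal L_2$, where $\mathcal L_2$ comes from the third item in the list. Then $0\le\mathcal L_1\le I$. By (2), the compression of $\mathcal L_1$ to functions of $q$ alone is $I-P_H$. The matrix $\mathcal L_2$ vanishes on these functions and is at least $\Gamma I$ on their orthogonal complement. The upper bound follows by min–max.

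Decompose $f=f_1+f_2$ along these two subspaces. Apply the inequality $\|a+b\|^2\ge(1-1/\Gamma)\|a\|^2-(\Gamma-1)\|b\|^2$ to $\mathcal L_1^{1/2}f$. This gives
$$
\langle f,(\mathcal L_1+\mathcal L_2)f\rangle\ge(1-1/\Gamma)\langle f_1,(I-P_H)f_1\rangle+\|f_2\|^2 .
$$
Min–max now gives the lower bound. ∎

Next we build a *control graph* with a distinguished vertex $o$. For each circuit in the list, introduce vertices $o_1,\dots,o_{T-1}$, and put $o_0=o_T=o$. Consider its $k$th gate. For every assignment $y$ to the coordinates involved in this gate, add a path
$$
o_{k-1}-v_1-v_2-v_3-o_k
$$
through three new vertices. Let $y'$ be the output of the gate on $y$, and let $i$ be the coordinate where they differ. With $j$ ranging over the involved coordinates, we say that

- $v_1$ *forbids* the pairs $(j,1-y_j)$;
- $v_3$ forbids the pairs $(j,1-y'_j)$;
- $v_2$ forbids the pairs $(j,1-y_j)$ with $j\ne i$, and *releases* $i$.

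The binary variables of the model are $s=(z,t)$. There is one variable $t_v$ for each vertex, and we identify $t$ with a set of vertices. There are two variables $z_{i0},z_{i1}$ for each coordinate $i$ of $x$. A state $x$ is encoded by $z_{ib}=1\{x_i=b\}$, and coordinate $i$ is *vacant* if $z_{i0}=z_{i1}=0$. The total number of variables, $N$, is polynomial in $d$, $M$ and $1/\varepsilon$. Also, $N\ge M'T\ge\Gamma$.

Call $t$ *regular* if it is a single vertex or a pair of adjacent vertices. Let $k_i(t)$ be the number of vertices in $t$ that release $i$. Define the energy $E=9E_1+E_2+4E_3$, where
$$
\begin{aligned}
E_1&=\tfrac12(|t|-1)(|t|-2)+\#\{\text{non-adjacent pairs in }t\},\\
E_2&=1-t_o+t_o\sum_{v\sim o}t_v,\\
E_3&=\sum_i\Big\{(1-z_{i0}-z_{i1})(1-k_i(t))+2z_{i0}z_{i1}+2\sum_{b=0}^1\ \sum_{v\text{ forbids }(i,b)}t_vz_{ib}\Big\}.
\end{aligned}
$$
As a multilinear polynomial in $s$, $E$ has degree two. Its non-constant coefficients are integers of absolute value at most 18.

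Call $s$ *good* if $t$ is regular and $E_3=0$, and *bad* otherwise. Two states are neighbors if they differ in one variable.

**Proposition 6.**

1. *Every bad state has energy at least 4 and has a neighbor of smaller energy. If $t$ is regular, this neighbor can be chosen with the same $t$.*
2. *The set $\mathcal A=\{E=0\}$ consists of the states in which $t=\{o\}$ and $z$ encodes some $x$. All other good states have energy 1.*
3. *Identify $\mathcal A$ with $\{0,1\}^{m'}$. The graph of good states is a union of connected subgraphs, called channels, one for each pair $(k,x)$. This channel joins $x$ to $\gamma_kx$ by a single edge at each end, and channels are disjoint outside $\mathcal A$. Each has fewer than $12T$ interior states, and has resistance $8T$ between its two ends when all edges have unit resistance.*

*Proof.* Suppose $t$ is regular. Then $E_1=0$, and $E_2$ is zero if $t=\{o\}$ and one otherwise. For each $i$, we have $k_i\in\{0,1\}$, and at most one of $(i,0),(i,1)$ is forbidden by a vertex of $t$. The $i$th summand of $E_3$ is non-negative. It vanishes exactly when $i$ is vacant and released, or has a single value that is not forbidden.

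In all other cases, one flip lowers that summand by at least one. If both variables are on, turn one off. If a single forbidden value is on, turn it off. If $i$ is vacant and not released, turn on a value that is not forbidden. Each of these flips lowers $E$ by at least 4.

Suppose $t$ is not regular. If it is empty, adding $o$ lowers $E$ by 10. Otherwise, removing any vertex lowers $E_1$ by at least one and raises each of $E_2,E_3$ by at most one. This lowers $E$ by at least $9-1-4=4$. Repeated descent must end at a good state, whose energy is 0 or 1. This proves 1 and 2.

For 3, start at $(\{o_{k-1}\},x)$. Among the paths added for the next gate of a given circuit, exactly one can be entered without leaving the good states, namely the one whose assignment agrees with $x$. Let $x'$ be the output of the gate, and let $x^\circ$ denote $x$ with the changing coordinate vacant. The good states along this path begin with three edges in series:
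$$
(\{o_{k-1}\},x)-(\{o_{k-1},v_1\},x)-(\{v_1\},x)-(\{v_1,v_2\},x).
$$
The last state is joined to $(\{v_2\},x^\circ)$ by two paths of length two, through $(\{v_2\},x)$ and through $(\{v_1,v_2\},x^\circ)$. The mirror image of this network, with $v_3$ and $x'$ in place of $v_1$ and $x$, leads on to $(\{o_k\},x')$.

By the description of the zeros of $E_3$, the eleven intermediate states have no other good neighbors. The resistance across the gate is $3+1+1+3=8$. Because the gates are bijections, these networks join up into channels that are disjoint outside $\mathcal A$ and contain every good state. ∎

Let $S$ be either $\{0,1\}^N$ or the subset $S_{\rm reg}$ on which $t$ is regular. Call $\rho:\mathbb R\to(0,\infty)$ a *rate function* if
$$
\rho(-a)=e^a\rho(a)\quad\text{and}\quad e^{-a}\le\rho(a)\le e^{-a/2}\qquad\text{for all }a\ge0 . \tag{6}
$$
For $\beta>0$, define
$$
Lf(s)=\sum_{s'\in S:\ s'\sim s}\rho\big(\beta\{E(s')-E(s)\}\big)\,\{f(s)-f(s')\}. \tag{7}
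$$
This operator is self-adjoint and non-negative with respect to the weights $e^{-\beta E(s)}$. Let $\nu_0\le\nu_1\le\cdots$ be its eigenvalues, and put
$$
R=8T-2+\frac2{\rho(-\beta)},\qquad \sigma=\frac{64Me^{-\beta}}R .
$$

**Theorem 7.** *There is an absolute positive integer $c_0$ such that, with $\beta=c_0\log N$, for either choice of $S$ and every rate function,*
$$
\big|\nu_i/\sigma-(1-\lambda_i)\big|\le\varepsilon\qquad(0\le i<2^m).
$$

The proof is given in the appendix.

## 6 Examples

### 6.1 The Gibbs sampler for the Ising model

An Ising model, also called an autologistic model, is a distribution $\pi(s)\propto e^{-\beta E(s)}$ on $\{0,1\}^N$ with $E$ of degree two. Its random-scan Gibbs sampler picks a coordinate $i$ uniformly and redraws $s_i$ from its full conditional. This is an explicit DA algorithm with $V=(i,s_{-i})$.

**Theorem 8.** *GAP is QMA-complete for random-scan Gibbs samplers of Ising models. It remains so when the non-constant coefficients of $E$ are integers in $[-18,18]$, $\beta=c_0\log N$, and the relaxation time $1/\delta$ and the worst-case mixing time are at most $N^C$, for an absolute constant $C$.*

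*Proof.* Membership follows from Theorem 3. For hardness, use the energy of Section 5. The function
$$
\rho(a)=\frac2{1+e^a}=\frac{e^{-a/2}}{\cosh(a/2)}
$$
satisfies (6), and the Gibbs operator is $I-L/(2N)$. By Theorems 2 and 7, its gap $\delta$ satisfies
$$
\left|\frac{2N\delta}\sigma-\frac{17-2h_1}{64}\right|\le\varepsilon .
$$
The number $\sigma$ is rational, computable, and at least an inverse polynomial in $N$. Taking $\varepsilon$ to be a small constant multiple of the accuracy in Proposition 1 gives the reduction.

The same display shows that $1/\delta$ is polynomially bounded. So is the mixing time, which is $O(\delta^{-1}\log(1/\min_s\pi(s)))=O(\delta^{-1}\beta N^2)$. ∎

The interaction graphs in this reduction are dense. We do not prove hardness for bounded degree or for fixed temperature.

### 6.2 Bayesian linear regression with normal mixtures

Let $Y_i=x_i^Tu+\epsilon_i$ for $i=1,\dots,n$, where $u\in\mathbb R^p$ is unknown. Suppose the errors are independent, and that their law and the prior are finite normal mixtures:
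$$
\epsilon_i\sim\tfrac12\mathrm N(-b/2,1)+\tfrac12\mathrm N(b/2,1),\qquad
u\sim\sum_t\alpha_t\,\mathrm N_p(m_t,\Sigma). \tag{8}
$$
The standard DA algorithm uses the labels $s=(z,t)$, where $z_i\in\{0,1\}$ identifies the component of $\epsilon_i$ and $t$ identifies the prior component. Given $u$ and the data, all labels are independent. Given the labels and the data, $u$ is multivariate normal. The chain on $\mathbb R^p$ has a finite-rank operator. An instance consists of the data and the hyperparameters, all rational, with the prior components listed individually.

**Theorem 9.** *GAP is QMA-hard for the DA algorithm of model (8), even when $\delta\ge p^{-C}$ for an absolute constant $C$.*

We choose the model so that the labels have posterior weights $e^{-\beta E(s)}$ on $S_{\rm reg}$. This is a Gaussian auxiliary variable construction of Hubbard–Stratonovich type (see e.g. Martens and Sutskever, 2010). The design will be simple, and $H$ will be encoded in the prior.

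Take $n=2m'$, $p=N$, and design matrix $X=(I_n,0)$. Write
$$
\beta E(s)=\tfrac12s^TJs+\eta^Ts+\text{const},
$$
with $J$ symmetric and zero on the diagonal. Partition $J$ according to $s=(z,t)$. Then $\|J_{11}\|\le8\beta$, and each column of $J_{12}$ has at most seven nonzero entries, each of size at most $8\beta$.

Let $D=c_1\beta$, where $c_1$ is a large absolute constant. Put $K_{11}=DI-J_{11}$ and
$$
K=\begin{pmatrix}K_{11}&-J_{12}\\-J_{12}^T&J_{12}^TK_{11}^{-1}J_{12}+\Omega\end{pmatrix},
$$
where the diagonal matrix $\Omega$ makes every diagonal entry of $K$ equal to $D$. The entries of $J_{12}^TK_{11}^{-1}J_{12}$ are $O(\beta^2/D)$. So $K_{11}$ and $\Omega$ are positive definite when $c_1$ is large. Set
$$
b=\sqrt{2D},\qquad
Q=\begin{pmatrix}b^2K_{11}^{-1}&0\\0&I\end{pmatrix},\qquad
B=\begin{pmatrix}bI&-bK_{11}^{-1}J_{12}\\0&\Omega^{1/2}\end{pmatrix}.
$$
Then $B^TQ^{-1}B=K$. For large $c_1$, the eigenvalues of $Q-X^TX$ lie in $[1/2,2]$.

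Consider the joint law
$$
\pi(s)\propto e^{-\beta E(s)}\ \text{ on }S_{\rm reg},\qquad u\mid s\sim\mathrm N_p(Q^{-1}Bs,\,Q^{-1}). \tag{9}
$$
Up to a constant, its log density is $-\beta E(s)-\frac12s^TKs+u^TBs-\frac12u^TQu$. The upper blocks of $J+K$ are $DI$ and $0$. Hence the terms involving $z$ add up to $\sum_ibz_i(u_i-y_i)$, where $y_i=(\eta_i+D/2)/b$. The log density therefore equals
$$
-\tfrac12\sum_{i=1}^n\{y_i-u_i+b(z_i-\tfrac12)\}^2-\tfrac12u^T(Q-X^TX)u+a_t(u),
$$
where $a_t$ is an affine function depending only on $t$. Completing the square identifies (9) with the augmented posterior of model (8), with observed responses $y_i$ and $\Sigma=(Q-X^TX)^{-1}$. The prior has one component for each regular $t$, so $O(p)$ components in all.

Let $\hat P$ be the transition matrix of the labels. With $Z$ standard normal, define
$$
r(a)=\mathbb E\big[\{1+\exp(a+D/2+\sqrt D\,Z)\}^{-1}\big].
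$$
The following result is proved in the appendix.

**Proposition 10.** *If $c_1$ is sufficiently large, then $\rho=r/r(0)$ is a rate function, and $r(0)\ge c\,D^{-1/2}e^{-D/8}$ for an absolute constant $c>0$. With $L$ defined by (7) on $S_{\rm reg}$,*
$$
\|I-\hat P-r(0)L\|\le10N^3e^{-D/5}.
$$
*Moreover, the data and hyperparameters can be rounded in polynomial time to rationals, changing each eigenvalue of $\hat P$ by at most $e^{-D}$.*

*Proof of Theorem 9.* The DA operator has the same gap $\delta$ as $\hat P$. By Theorem 7 and Proposition 10, the rounded instance satisfies
$$
\left|\frac{\delta}{r(0)\sigma}-\frac{17-2h_1}{64}\right|
\le\varepsilon+O\big(N^4e^{\beta}D^{1/2}e^{-3D/40}\big).
$$
For a sufficiently large absolute $c_1$, the last term is at most $1/N\le\varepsilon$. The factor $r(0)\sigma$ is at least an inverse polynomial in $N=p$. It can be computed to inverse-polynomial relative accuracy by one-dimensional quadrature. The result follows from Proposition 1. ∎

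# Appendix

## A Proof of Theorem 7

**Theorem 7.** *There is an absolute positive integer $c_0$ such that, with $\beta=c_0\log N$, for either choice of $S$ and every rate function, $|\nu_i/\sigma-(1-\lambda_i)|\le\varepsilon$ for $0\le i<2^m$.*

*Proof.* We follow the potential-theoretic approach to metastability (Bovier et al., 2002). The errors must be polynomial in $N$, although there are exponentially many ground states.

Put $\theta=e^{-\beta}=N^{-c_0}$ and $\mathcal B=S\setminus\mathcal A$. Norms and adjoints refer to the weights $\theta^{E(s)}$, which equal one on $\mathcal A$. Implied constants are absolute. By (6), a move that does not raise the energy has rate at least 1, and a move that raises it has rate at most $\theta^{1/2}$.

We begin by bounding the block $L_{\mathcal{BB}}$ from below. Suppress all moves that raise the energy, and let $\tau(s)$ be the expected time for the resulting continuous-time chain to reach $\mathcal A$. By Proposition 6, while the state is bad, its energy decreases at rate at least one. The energy is a non-negative integer of size $O(N^2)$, so the expected time spent in bad states is $O(N^2)$.

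Once good, the chain remains in a channel until it reaches $\mathcal A$. Its expected exit time is at most the number of interior states times the largest resistance to the ends, which is $O(T^2)$. Thus $\max\tau=O(N^2)$.

The operator (7) without the suppressed moves maps $\tau$ to 1 on $\mathcal B$. Restoring those moves gives, for large $c_0$,
$$
L\tau\ge1-N\theta^{1/2}\max\tau\ge\tfrac12\quad\text{on }\mathcal B .
$$
Now $\tau$ vanishes on $\mathcal A$. Also, by the Perron–Frobenius theorem, the smallest eigenvalue of $L_{\mathcal{BB}}$ has a non-negative eigenvector. Taking the inner product with that eigenvector yields
$$
L_{\mathcal{BB}}\ge\kappa I,\qquad \kappa^{-1}=2\max\tau=O(N^2). \tag{10}
$$

Next we compare $L$ with its Schur complement
$$
L_*=L_{\mathcal{AA}}-L_{\mathcal{AB}}L_{\mathcal{BB}}^{-1}L_{\mathcal{BA}} .
$$
No two states of $\mathcal A$ are neighbors, so $0\le L_*\le L_{\mathcal{AA}}\le N\theta^{1/2}I$. Write $C=L_{\mathcal{BB}}^{-1}L_{\mathcal{BA}}$. By (10),
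$$
C^*C\le\kappa^{-1}L_{\mathcal{AB}}L_{\mathcal{BB}}^{-1}L_{\mathcal{BA}}\le\kappa^{-1}L_{\mathcal{AA}},
$$
and hence $\|C\|=O(N^{3/2}\theta^{1/4})$. We have the factorization
$$
L=\begin{pmatrix}I&0\\C&I\end{pmatrix}^{*}
\begin{pmatrix}L_*&0\\0&L_{\mathcal{BB}}\end{pmatrix}
\begin{pmatrix}I&0\\C&I\end{pmatrix}.
$$
For large $c_0$, $\|C\|<1$ and $N\theta^{1/2}<\kappa$. The smallest $|\mathcal A|$ eigenvalues of the middle factor are then the eigenvalues $\nu_i^*$ of $L_*$. By min–max,
$$
(1-\|C\|)^2\nu_i^*\le\nu_i\le(1+\|C\|)^2\nu_i^*\qquad(0\le i<|\mathcal A|). \tag{11}
$$

It remains to identify $L_*$. For a function $g$ on $\mathcal A$,
$$
\langle g,L_*g\rangle=\min\{\langle f,Lf\rangle: f=g\text{ on }\mathcal A\}.
$$
The interior edges of a channel have conductance $\theta$, and its two end edges have conductance $\theta\rho(-\beta)$. By Proposition 6, its resistance is $R/\theta$. If only edges between good states are counted, the minimum is therefore $(\theta/R)\langle g,\mathcal Lg\rangle$, by (5). This is a lower bound for $\langle g,L_*g\rangle$.

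For an upper bound, extend $g$ harmonically along the channels and by zero to the bad states. On the channel $(k,x)$, the maximum principle gives $f(s)^2\le g(x)^2+g(\gamma_kx)^2$. Consequently,
$$
\sum_{s\text{ good}}f(s)^2\le(1+24TM')\|g\|^2\le25N\|g\|^2 .
$$
An edge from a good state $s$ to a bad state $s'$ has conductance at most $\theta^{\{E(s)+E(s')\}/2}\le\theta^2$. Edges between bad states contribute nothing. Hence
$$
0\le L_*-(\theta/R)\mathcal L\le25N^2\theta^2I . \tag{12}
$$

Since $R\le8N$ and $\|\mathcal L\|\le4N$, (11) and (12) give $|R\nu_i/\theta-\mu_i|=O(N^3\theta^{1/4})$. For large $c_0$, this is at most $1/N\le\varepsilon/2$. Proposition 5 completes the proof. ∎

## B Proof of Proposition 10

**Proposition 10.** *If $c_1$ is sufficiently large, then $r/r(0)$ is a rate function, $r(0)\ge c\,D^{-1/2}e^{-D/8}$, and $\|I-\hat P-r(0)L\|\le10N^3e^{-D/5}$. The data and hyperparameters can be rounded in polynomial time to rationals, changing each eigenvalue of $\hat P$ by at most $e^{-D}$.*

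*Proof.* A shift of the Gaussian variable gives
$$
r(a)=e^{-a/2-D/8}\;\mathbb E\,\frac1{2\cosh\{(a+\sqrt D\,Z)/2\}} .
$$
As a function of $a$, the expectation is a convolution of symmetric unimodal functions. It is therefore even and largest at zero. This proves $r(-a)=e^ar(a)$ and $r(a)\le e^{-a/2}r(0)$. Since $r$ is decreasing, $r(a)=e^{-a}r(-a)\ge e^{-a}r(0)$ for $a\ge0$. Thus (6) holds. Restricting the expectation to $|Z|\le D^{-1/2}$ gives the lower bound on $r(0)$.

For $s,s'\in S_{\rm reg}$, let $|s-s'|$ be their Hamming distance, and put $\|s-s'\|_K^2=(s-s')^TK(s-s')$. A regular set has at most two vertices, and each vertex interacts with at most seven of the $z$ variables. It follows that
$$
|E(s)-E(s')|=O(|s-s'|),\qquad \|s-s'\|_K^2=\{D+O(\beta)\}\,|s-s'|, \tag{13}
$$
with absolute implied constants. For neighbors, $\|s-s'\|_K^2=D$ exactly.

Fix $s$, draw $u$ from $\pi(u|s)$, and let $\xi_{s'}=\pi(s',u)/\pi(s,u)$. Then $\xi_s=1$ and
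$$
\hat P(s,s')=\mathbb E\,\frac{\xi_{s'}}{\sum_{s''}\xi_{s''}} . \tag{14}
$$
By (9), the variables $\log\xi_{s'}$ are jointly normal. Their means are $-\beta\{E(s')-E(s)\}-\|s'-s\|_K^2/2$, and their covariances are $(s'-s)^TK(s''-s)$.

First consider moves of length at least two. By (13), for large $c_1$,
$$
\hat P(s,s')\le\mathbb E\,\xi_{s'}^{1/2}
=\exp\Big[-\tfrac\beta2\{E(s')-E(s)\}-\tfrac18\|s'-s\|_K^2\Big]\le e^{-D|s'-s|/10}.
$$
We may assume $Ne^{-D/10}\le1/2$. These moves then have total probability at most $2N^2e^{-D/5}$.

Now let $s'$ be a neighbor of $s$. Then $\mathbb E\{\xi_{s'}/(1+\xi_{s'})\}=r(\beta\{E(s')-E(s)\})$. Using $a/(1+a)\le a^{1/3}$ for $a\ge0$, we get
$$
0\le r\big(\beta\{E(s')-E(s)\}\big)-\hat P(s,s')
\le\sum_{s''\ne s,s'}\mathbb E\,\frac{\xi_{s'}\xi_{s''}}{(1+\xi_{s'})(1+\xi_{s''})}
\le\sum_{s''\ne s,s'}\mathbb E(\xi_{s'}\xi_{s''})^{1/3}.
$$
The logarithm of the last expectation is
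$$
-\tfrac\beta3\{E(s')+E(s'')-2E(s)\}
-\tfrac1{18}\big(\|s-s'\|_K^2+\|s-s''\|_K^2+\|s'-s''\|_K^2\big).
$$
The three Hamming distances between distinct binary vectors have an even sum, which is therefore at least 4. By the triangle inequality, this sum is also at least $2|s-s''|$. For large $c_1$, (13) thus bounds the expectation by $\exp[-D\max\{2,|s-s''|\}/10]$. Its sum over $s''$ is at most $3N^2e^{-D/5}$.

There are at most $N$ neighbors. So the off-diagonal entries in each row of $I-\hat P-r(0)L$ have absolute sum at most $5N^3e^{-D/5}$. Each row sums to zero, so the full absolute row sums are at most twice this. The operator is self-adjoint, and hence its norm is bounded by its largest absolute row sum.

Finally, consider rounding. The quantities $y_i$, $b$, $m_t$, $\log\alpha_t$, $\Sigma$ and $\Sigma^{-1}$ are polynomially bounded and computable to any number of digits in polynomial time. Perturb them by at most a small $\zeta$, keeping $\Sigma$ symmetric and $\sum_t\alpha_t=1$. Each $\log\pi(s)$ then changes by at most $\zeta N^{O(1)}$.

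Represent $u$ given $s$ through the same standard normal vector $Z'$ in both models. Each $\log\xi_{s'}$ is affine in $Z'$, and changes by at most $\zeta N^{O(1)}(1+\|Z'\|)$, uniformly in $s$ and $s'$. The map from log weights to normalized weights is Lipschitz from $\ell^\infty$ to $\ell^1$ with an absolute constant. By (14), each row of $\hat P$ changes by at most $\zeta N^{O(1)}$ in $\ell^1$.

The Rayleigh quotient of $I-\hat P$ is
$$
\frac{\sum_{s,s'}\pi(s)\hat P(s,s')\{f(s)-f(s')\}^2}{2\sum_s\pi(s)f(s)^2}.
$$
Use reversibility in both models and $\{f(s)-f(s')\}^2\le2f(s)^2+2f(s')^2$. This shows that the quotient changes by at most $\zeta N^{O(1)}$, uniformly in $f$. By min–max, so does each eigenvalue. Since $e^{-D}$ is an inverse polynomial in $N$, polynomially many digits suffice. ∎

## References

Aharonov, D., van Dam, W., Kempe, J., Landau, Z., Lloyd, S. and Regev, O. (2007). Adiabatic quantum computation is equivalent to standard quantum computation. *SIAM J. Comput.* **37**.

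Ambainis, A. (2014). On physical problems that are slightly more difficult than QMA. *Proc. CCC*. arXiv:1312.4758.

Bafna, M., Nguyen, Q. T. and Zhang, T. (2026). Gap amplification for local Hamiltonians with combinatorial soundness. arXiv:2610.04952.

Barak, B., Gopalan, P., Håstad, J., Meka, R., Raghavendra, P. and Steurer, D. (2015). Making the long code shorter. *SIAM J. Comput.* **44**.

Bennett, C. H. (1982). The thermodynamics of computation: a review. *Int. J. Theor. Phys.* **21**.

Bhatnagar, N., Bogdanov, A. and Mossel, E. (2011). The computational complexity of estimating MCMC convergence time. *Proc. RANDOM*. arXiv:1007.0089.

Bookatz, A. D., Jordan, S. P., Liu, Y.-K. and Wocjan, P. (2013). Quantum nonexpander problem is quantum-Merlin-Arthur-complete. *Phys. Rev. A* **87**, 042317.

Bovier, A., Eckhoff, M., Gayrard, V. and Klein, M. (2002). Metastability and low lying spectra in reversible Markov chains. *Comm. Math. Phys.* **228**.

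Bravyi, S., DiVincenzo, D. P., Oliveira, R. I. and Terhal, B. M. (2008). The complexity of stoquastic local Hamiltonian problems. *Quantum Inf. Comput.* **8**.

Cade, C., Folkertsma, M., Gharibian, S., Hayakawa, R., Le Gall, F., Morimae, T. and Weggemans, J. (2023). Improved hardness results for the guided local Hamiltonian problem. *Proc. ICALP*.

Combes, R. and Touati, M. (2019). Computationally efficient estimation of the spectral gap of a Markov chain. arXiv:1806.06047.

Connolly, A., Herbert, S. and Sorci, J. (2026). Quasi-optimal quantum Markov chain spectral gap estimation. arXiv:2601.07601.

Gharibian, S. and Le Gall, F. (2022). Dequantizing the quantum singular value transformation: hardness and applications to quantum chemistry and the quantum PCP conjecture. *Proc. STOC*.

Hsu, D., Kontorovich, A., Levin, D. A., Peres, Y., Szepesvári, C. and Wolfer, G. (2019). Mixing time estimation in reversible Markov chains from a single sample path. *Ann. Appl. Probab.* **29**.

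Janzing, D. and Wocjan, P. (2006). BQP-complete problems concerning mixing properties of classical random walks on sparse graphs. arXiv:quant-ph/0610235.

Jordan, S. P., Gosset, D. and Love, P. J. (2010). Quantum-Merlin-Arthur-complete problems for stoquastic Hamiltonians and Markov matrices. *Phys. Rev. A* **81**. arXiv:0905.4755.

Karagulyan, V., Kasprzak, M. and Alquier, P. (2026). Minimax estimation of the pseudo-spectral gap of continuous Markov chains, with applications to empirical concentration bounds. arXiv:2610.20007.

Khot, S. and Saket, R. (2014). Hardness of coloring 2-colorable 12-uniform hypergraphs with $2^{(\log n)^{\Omega(1)}}$ colors. *Proc. FOCS*.

Kitaev, A. Yu., Shen, A. H. and Vyalyi, M. N. (2002). *Classical and Quantum Computation*. American Mathematical Society.

Martens, J. and Sutskever, I. (2010). Parallelizable sampling of Markov random fields. *Proc. AISTATS*.

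Qin, Q., Hobert, J. P. and Khare, K. (2019). Estimating the spectral gap of a trace-class Markov operator. *Electron. J. Stat.* **13**. arXiv:1704.00850.

Raz, R. and Tal, A. (2022). Oracle separation of BQP and PH. *J. ACM* **69**.

Shi, Y. (2003). Both Toffoli and controlled-NOT need little help to do universal quantum computing. *Quantum Inf. Comput.* **3**.

Szegedy, M. (2004). Quantum speed-up of Markov chain based algorithms. *Proc. FOCS*.

Tanner, M. A. and Wong, W. H. (1987). The calculation of posterior distributions by data augmentation. *J. Amer. Statist. Assoc.* **82**.

Yirka, J. (2025). A note on the complexity of the spectral gap problem. arXiv:2503.02747.
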